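\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}{Open Problem}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\SF}{\textsc{Steiner Forest}}
\newcommand{\sft}{\mathsf{sf}}

\title{Forbidden Subgraphs and the Steiner Forest Problem:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bodlaender et al.\ on the complexity of \SF{} for graphs that exclude a fixed graph~$H$ as a subgraph. We show that, in every polynomial case of the theorem, a $2$-connected input graph is of one of three types. The first type is solved by listing spanning trees, the second by cutting a path into intervals, and the third by a counting argument followed by \textsc{2-Sat}. The known algorithms for treewidth~$2$, for bounded vertex cover number and for $2$-deletion sets of size~$2$ are not used. We also prove the hardness part in full.
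\end{abstract}

\section{Introduction}\label{s-intro}

We revisit the \SF{} problem on graphs with a forbidden subgraph. We write $H\subseteq G$ if $G$ has a subgraph, induced or not, that is isomorphic to~$H$; otherwise $G$ is \emph{$H$-subgraph-free}. Let $S$ be a set of pairs of vertices of~$G$, the \emph{terminal pairs}. A \emph{Steiner forest} for $(G,S)$ is a forest in $G$ that contains a path between the two vertices of each pair.

\begin{center}
\fbox{\begin{minipage}{.94\textwidth}
\SF\\[2pt]
\begin{tabular}{rl}
\emph{Instance:} & An unweighted graph $G$, terminal pairs $S$ and an integer $k$.\\
\emph{Question:} & Is there a Steiner forest for $(G,S)$ with at most $k$ edges?
\end{tabular}
\end{minipage}}
\end{center}

\noindent
Let $P_r$ be the $r$-vertex path and $K_{1,3}$ the \emph{claw}. The \emph{subdivided claw} $S_{a,b,c}$ consists of three paths, with $a$, $b$ and $c$ edges, that meet only in a common end. Disjoint union is denoted by~$+$, and $sH$ stands for $s$ disjoint copies of~$H$. A graph is in the class $\mathcal S$ if each of its components is a path or a subdivided claw.

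Many problems, among them \textsc{Steiner Tree}, are polynomial-time solvable on $H$-subgraph-free graphs when $H\in\mathcal S$ and \NP-complete when $H\notin\mathcal S$~\cite{BBJPPL,Framework}. The positive half of this statement comes from bounded treewidth. That route is closed for \SF, which is hard already at treewidth~$3$~\cite{BHM,Gassner}. Bodlaender et al.\ proved the following instead.

\begin{theorem}[\cite{Source}]\label{t-main}
Let $H$ be a graph. On $H$-subgraph-free graphs, \SF{} is
\begin{itemize}
\item polynomial-time solvable if, for some $s\geq 0$, $H$ is a subgraph of $2K_{1,3}+P_3+sP_2$, $2P_4+P_3+sP_2$, $P_9+sP_2$ or $S_{1,1,4}+sP_2$;
\item \NP-complete if $H$ contains $3K_{1,3}$, $2K_{1,3}+P_4$, $K_{1,3}+2P_4$ or $3P_4$ as a subgraph, or if $H\notin\mathcal S$.
\end{itemize}
\end{theorem}

\noindent
A set $X\subseteq V(G)$ is a \emph{$2$-deletion set} if no component of $G-X$ has more than two vertices. The proof in~\cite{Source} relies on four subroutines: the algorithm of Bateni, Hajiaghayi and Marx~\cite{BHM} for treewidth~$2$, which combines dynamic programming with minimum cuts; a dynamic program with a matching step for bounded vertex cover number; an algorithm for $2$-deletion sets of size~$2$; and a branching rule for paths of degree-$2$ vertices. A case analysis for each forbidden graph, with further branching, reduces the problem to these subroutines.

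Other algorithms for bounded vertex cover number are due to Gima et al.~\cite{Gima} and to Feldmann and Lampis~\cite{FL}. Recently, Eagling-Vose et al.~\cite{EV} completed the classification for connected~$H$. Their proof builds on the case $H=P_9$ of Theorem~\ref{t-main} and on the algorithm for treewidth~$2$, and their result does not cover $2K_{1,3}+P_3$.

\subsection*{Our Results}

We prove Theorem~\ref{t-main} without any of these subroutines. Given a $2$-deletion set $X$, we call a two-vertex component of $G-X$ a \emph{domino}. We say that $X$ is a \emph{narrow set} if, for every domino $D$, at most two vertices of $X$ have a neighbour in~$D$. Vertex covers are narrow, and so are $2$-deletion sets of size~$2$. All polynomial cases follow from one structural statement.

\begin{theorem}\label{t-structure}
Let $H\in\{2K_{1,3}+P_3,\ 2P_4+P_3,\ P_9,\ S_{1,1,4}\}$ and $s\geq 0$. If $G$ is a $2$-connected $(H+sP_2)$-subgraph-free graph on $n$ vertices, then
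\begin{enumerate}
\item[\bf T1.] $G$ has at most $n+20$ edges, or
\item[\bf T2.] $G-v$ is a path or a cycle for some vertex $v$, or
\item[\bf T3.] $G$ has a narrow set of size at most $56+2s$.
\end{enumerate}
\end{theorem}

\noindent
Section~\ref{s-npc} contains the hardness proofs. Types T1 and T2 take a few lines each (Section~\ref{s-basic}). For type T3, a single count shows that a minimum Steiner forest consists of a part of bounded size, from which only terminals hang. Once this part has been guessed, the number of edges is determined, and what remains is an instance of \textsc{2-Sat} (Section~\ref{s-narrow}). We prove Theorem~\ref{t-structure} in Section~\ref{s-poly}. Besides textbook graph theory, we use only that \textsc{2-Sat} is polynomial-time solvable~\cite{APT} and that \textsc{Not-All-Equal 3-Sat} is \NP-complete~\cite{Schaefer}.

Several ingredients come from earlier work. The reduction to $2$-connected graphs, the treatment of $sP_2$, and the strategy of deleting a longest path or a copy of part of $H$ are from~\cite{Source}. That paper also mentions a link with constraint satisfaction, which it credits to Lokshtanov. Guessing a bounded part of the solution appears in~\cite{EV,Gima}. The $2$-connected graphs of type T3 are among the ``entangled lemon bushes'' solved in~\cite{EV}, so in Section~\ref{s-narrow} our contribution is the elementary proof, not the statement. The constructions in Section~\ref{s-npc} are essentially known and are included for completeness.

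\section{NP-Completeness Results}\label{s-npc}

The problem is clearly in \NP. Our first reduction uses the gadget of Bateni, Hajiaghayi and Marx~\cite{BHM}, whose relevance to forbidden subgraphs was noticed in~\cite{Source}.

\begin{lemma}\label{l-gadget}
\SF{} is \NP-complete for connected graphs that contain none of $3K_{1,3}$, $2K_{1,3}+P_4$, $K_{1,3}+2P_4$ and $3P_4$ as a subgraph.
\end{lemma}

\begin{proof}
\textsc{Not-All-Equal 3-Sat} asks, given clauses of three literals, for a truth assignment under which every clause has both a true and a false literal. From an instance we build a graph~$G$ whose vertices are labelled by literals and by the constants $0$ and~$1$. Start with vertices $v_0$ and $v_1$, labelled $0$ and~$1$. An \emph{$(\alpha,\beta,\gamma)$-gadget} is a path on three new vertices, labelled $\alpha,\beta,\gamma$ in this order, whose two ends are adjacent to both $v_0$ and~$v_1$. Add an $(x,0,\bar x)$-gadget and an $(x,1,\bar x)$-gadget for each variable~$x$, and an $(\ell_1,\bar\ell_2,\ell_3)$-gadget for each clause $(\ell_1,\ell_2,\ell_3)$. Let $S$ consist of all pairs of equally labelled vertices, and let $k=|V(G)|-2$. Every connected subgraph on four vertices contains $v_0$ or $v_1$, so $G$ does not have three disjoint ones.

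Given a not-all-equal assignment, give each vertex the value of its label. In each gadget, the middle vertex has the same value as one of the ends; join it to that end. Join every end of value $i$ to~$v_i$. This is a Steiner forest with $k$ edges.

Conversely, let $F$ be a Steiner forest with at most $k$ edges. Every vertex is in a terminal pair, so $F$ is spanning and has at least two trees. Every label occurs on $v_0$, on $v_1$, or in two different gadgets, so each tree contains $v_0$ or~$v_1$. Hence there are exactly two trees, and they separate $v_0$ from~$v_1$. Give a label the value~$i$ if its vertices lie in the tree of~$v_i$. The middle vertex of a gadget lies in the same tree as one of its ends. Thus $x$ and $\bar x$ get opposite values, and in each clause $\ell_2$ differs in value from $\ell_1$ or~$\ell_3$.
\end{proof}

\noindent
The next result is known even for \textsc{Steiner Tree}~\cite{BBJPPL}. We use a standard subdivision argument.

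\begin{lemma}\label{l-subdivide}
If $H\notin\mathcal S$, then \SF{} is \NP-complete for $H$-subgraph-free graphs.
\end{lemma}

\begin{proof}
Let $h=|V(H)|$, and let $(G,S,k)$ be an instance from Lemma~\ref{l-gadget}. Replace each vertex $v$ by a path $Q_v$ on $h\deg(v)$ vertices, and assign every $h$th vertex of $Q_v$ to a different edge at~$v$. Let $M$ be the total number of edges of these paths, and let $L=M+h$. For each edge of $G$, connect the two vertices assigned to it by a new path with $L$ edges, its \emph{link}. Call this graph~$G'$, and obtain $S'$ from $S$ by replacing each $v$ with the first vertex of~$Q_v$.

The graph $G'$ has maximum degree at most~$3$, its cycles have more than $h$ vertices, and its vertices of degree~$3$ are at distance at least $h$ from each other. So all its $h$-vertex subgraphs are in~$\mathcal S$, and $G'$ is $H$-subgraph-free.

If $(G,S)$ has a Steiner forest with at most $k$ edges, then the links of these edges and the paths $Q_v$ connect all pairs of $S'$ with at most $kL+M$ edges. Conversely, a Steiner forest for $(G',S')$ with at most $kL+M<(k+1)L$ edges contains at most $k$ complete links, and the corresponding edges of $G$ connect all pairs of~$S$.
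\end{proof}

\noindent
\emph{Proof of the \NP-completeness part of Theorem~\ref{t-main}.} If $H'\subseteq H$, then every $H'$-subgraph-free graph is $H$-subgraph-free. So Lemmas~\ref{l-gadget} and~\ref{l-subdivide} cover all cases. \qed

\section{Basic Polynomial Results}\label{s-basic}

From now on $n=|V(G)|$, and $\sft(G,S)$ is the least number of edges in a Steiner forest for $(G,S)$. Pairs of the form $(v,v)$ are discarded whenever they arise, and a \emph{terminal} is a vertex of one of the remaining pairs. We may add isolated vertices to a Steiner forest when convenient. A graph is \emph{$2$-connected} if it is connected, has at least three vertices and has no cut vertex.

\begin{lemma}[\cite{Source}]\label{l-2con}
If \SF{} is polynomial-time solvable for $2$-connected $H$-subgraph-free graphs, then the same holds for all $H$-subgraph-free graphs.
\end{lemma}

\begin{proof}
If a pair meets two components of $G$, there is no solution. Otherwise we treat the components separately. A connected graph $G$ with a cut vertex $v$ is the union of two smaller connected graphs $G_1$ and $G_2$ that share only~$v$. Obtain $S_i$ from $S$ by replacing each terminal outside $G_i$ with~$v$. A set of edges connects all pairs of $S$ if and only if, for $i=1,2$, its edges in $G_i$ connect all pairs of~$S_i$. Hence $\sft(G,S)=\sft(G_1,S_1)+\sft(G_2,S_2)$. Repeating this yields at most $|E(G)|$ instances, each on a single edge or on a $2$-connected subgraph of~$G$.
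\end{proof}

\noindent
We now solve types T1 and T2. More general results are known (see~\cite{FL} and~\cite{BHM}, respectively), but direct arguments suffice.

\begin{lemma}\label{l-sparse}
\SF{} is polynomial-time solvable for connected graphs with at most $n+20$ edges.
\end{lemma}

\begin{proof}
Every Steiner forest extends to a spanning tree. A spanning tree omits at most $21$ edges, so we can try them all. Within a tree, the best solution is the union of the paths that join the terminal pairs.
\end{proof}

\begin{lemma}\label{l-wheel}
\SF{} is polynomial-time solvable for graphs $G$ with a vertex $v$ such that $G-v$ is a path or a cycle.
\end{lemma}

\begin{proof}
If $G-v$ is a cycle, then every forest omits one of its edges, and we try deleting each in turn. So let $G-v$ be a path $w_1\cdots w_{n-1}$. Call a subpath \emph{closed} if no terminal pair has exactly one vertex in it. The \emph{cost} of a subpath with $m$ edges is $m$ if it is closed, $m+1$ if it is not closed but contains a neighbour of~$v$, and $\infty$ otherwise.

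We claim that $\sft(G,S)$ is the least total cost of a partition of $G-v$ into subpaths. If $F$ is a spanning Steiner forest, then the components of $F-v$ form such a partition. Its cost is at most $|E(F)|$, because each part that is not closed is joined to $v$ in~$F$. Conversely, given a partition of finite cost, take its subpaths and join each one that is not closed to $v$ by an edge. Then every pair lies within a closed subpath or within the tree of~$v$.

The least cost is $f(n-1)$, where $f(0)=0$ and $f(j)=\min_{0\leq i<j}\bigl(f(i)+\mathrm{cost}(w_{i+1}\cdots w_j)\bigr)$.
\end{proof}

\section{Narrow 2-Deletion Sets}\label{s-narrow}

In this section we solve type T3.

\begin{lemma}\label{l-narrow}
For every constant $d$, \SF{} is polynomial-time solvable for $2$-connected graphs with a narrow set of size at most~$d$.
\end{lemma}

\begin{proof}
Find such a set $X$ by brute force. As $G$ has minimum degree at least~$2$, every vertex outside $X$ has a neighbour in~$X$. From here on we use only this fact, that $X$ is narrow, and that $G$ is connected.

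Suppose that a domino $xy$ is a terminal pair. Then some minimum Steiner forest contains the edge~$xy$: if it is missing, add it and delete another edge of the resulting cycle. So contracting $xy$, and updating $S$ accordingly, lowers $\sft(G,S)$ by exactly~$1$. It also preserves the three properties above. We may therefore assume that no domino is a terminal pair.

Let $T$ be the set of terminals. A \emph{seed} is a sequence $Z_1,\ldots,Z_p$ of disjoint non-empty vertex sets, each inducing a connected subgraph, whose union $Z$ contains $X$ and has size at most~$7d$. The seed is \emph{good} if $Z\cup T$ can be coloured with $1,\ldots,p$ so that each $Z_i$ has colour~$i$, each colour class induces a connected subgraph, and each terminal pair is monochromatic. In that case, spanning trees of the colour classes form a Steiner forest with $|Z\cup T|-p$ edges. This number does not depend on the colouring, and we call it the \emph{value} of the seed. There are $n^{O(d)}$ seeds, so the lemma follows from two claims.

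\medskip\noindent
\textbf{Claim 1.} \emph{Some good seed has value $\sft(G,S)$.}

\smallskip\noindent
If $X$ is split into two non-empty parts, then a shortest path between them has no inner vertex in~$X$, and hence has at most three edges. Reaching the vertices of $X$ one at a time, we thus find a connected subgraph that contains $X$ and has at most $3d$ edges. Joining each terminal outside $X$ to a neighbour in $X$ shows that
\begin{equation}\label{e-upper}
\sft(G,S)\leq |T\setminus X|+3d .
\end{equation}

Let $F$ be a minimum Steiner forest that contains $X$ and has no isolated vertex outside~$X$. For a component $D$ of $F-X$, viewed as a set of one or two vertices, let $e(D)$ be the number of edges of $F$ between $D$ and~$X$. We have $e(D)\geq 1$, as otherwise $D$ would be a one-edge tree of $F$ and so, by minimality, a domino that is a terminal pair. The number of edges of $F$ with an end in $D$ is therefore
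\[
|D|-1+e(D)\ \geq\ |D\cap T| .
\]
Call $D$ \emph{tight} if equality holds, that is, if $D\subseteq T$ and $e(D)=1$. The right-hand sides sum to $|T\setminus X|$, and no edge is counted twice on the left. By~\eqref{e-upper}, at most $3d$ components are not tight.

Delete the tight components from~$F$. The remaining vertex set $Z$ contains $X$ and has size at most $d+2\cdot 3d=7d$. Each deleted component was attached to $X$ by a single edge, so every tree of $F$ leaves a non-empty subtree. These subtrees form a seed. Only terminals were deleted, so $V(F)=Z\cup T$. Colouring each vertex by its tree in $F$ shows that the seed is good and has value~$|E(F)|$.

\medskip\noindent
\textbf{Claim 2.} \emph{We can decide in polynomial time whether a seed is good.}

\smallskip\noindent
Call the components of $G[T\setminus Z]$ \emph{pieces}. As $X\subseteq Z$, each piece is a single vertex or a domino. In a colouring that gives each $Z_i$ colour~$i$, all colour classes are connected if and only if every piece $D$ satisfies the following condition:
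\begin{itemize}
\item[$(*)$] for all $i$, each vertex of colour $i$ in $D$ has a neighbour in $Z_i$, or the other vertex of $D$ exists, has colour~$i$ and has a neighbour in~$Z_i$.
\end{itemize}
Give the vertices of $Z_i$ the list $\{i\}$. Give the vertices of a piece $D$ the list of all $i$ for which $D$ has a neighbour in~$Z_i$. Condition~$(*)$ forces colours to come from these lists, and for a one-vertex piece it says nothing more. For a two-vertex piece, the list has size at most~$2$, since $X$ is narrow.

Call the components of the graph with vertex set $Z\cup T$ and edge set $S$ \emph{groups}, and give each group the intersection of the lists of its vertices. The seed is good if and only if each group can pick a colour from its list so that $(*)$ holds for all two-vertex pieces. If some list is empty, we reject. A group that meets no two-vertex piece picks any colour from its list. Every other group has at most two options, and each condition~$(*)$ involves at most two groups. This is an instance of \textsc{2-Sat}: take a variable for each option, require exactly one option per group, and add a clause against each combination of options that violates~$(*)$.
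\end{proof}

\section{Polynomial Cases}\label{s-poly}

It remains to prove Theorem~\ref{t-structure}. We begin with $P_9$.

\begin{lemma}\label{l-p9}
Every $2$-connected $P_9$-subgraph-free graph $G$ has a narrow set of size at most~$8$.
\end{lemma}

\begin{proof}
Let $P=u_1\cdots u_r$ be a longest path, so $3\leq r\leq 8$. We show that $V(P)$ is narrow. Let $D$ be a component of $G-V(P)$ with at least two vertices. No single vertex covers all edges between $D$ and $P$, as it would be a cut vertex. By K\H{o}nig's theorem, two of these edges are disjoint.

Consider any two disjoint edges $au_i$ and $bu_j$ with $a,b\in V(D)$ and $i<j$. We obtain a path from $P$ if we replace $u_1\cdots u_{i-1}$ by an edge of $D$ ending in~$a$. As $P$ is longest, $i\geq 3$, and symmetrically $j\leq r-2$. We may also replace $u_{i+1}\cdots u_{j-1}$ by a path from $a$ to $b$ in~$D$, so $j\geq i+3$. Hence $i=3$, $j=6$ and $r=8$. An edge from $D$ to any other vertex of $P$ would be disjoint from $au_3$ or $bu_6$, contrary to what we just proved. So $u_3$ and $u_6$ are the only neighbours of~$D$.

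If $D$ had a third vertex, then, being connected, it would contain a three-vertex path ending in $a$ or in~$b$. Continuing along $u_3u_4\cdots u_8$ or $u_6u_5\cdots u_1$, respectively, would give a~$P_9$.
\end{proof}

\noindent
Thanks to Lemma~\ref{l-p9}, we may assume that a long path is present when we exclude $S_{1,1,4}$.

\begin{lemma}\label{l-s114}
A connected $S_{1,1,4}$-subgraph-free graph $G$ with $P_9\subseteq G$ is of type T1.
\end{lemma}

\begin{proof}
Let $P=u_1\cdots u_r$ be a longest path, so $r\geq 9$. The ends of $P$ have no neighbour outside~$P$. An inner vertex has at least four vertices of $P$ on one side, so a neighbour outside $P$ would give an $S_{1,1,4}$. Hence $V(G)=V(P)$. Let $u_iu_j$ be an edge with $j\geq i+2$. If $i\geq 5$, then $u_iu_j$, $u_iu_{i+1}$ and $u_iu_{i-1}\cdots u_{i-4}$ form an $S_{1,1,4}$. So $i\leq 4$, and symmetrically $j\geq r-3$. Thus at most $16$ edges of $G$ are not on~$P$.
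\end{proof}

\noindent
Next we exclude two claws.

\begin{lemma}\label{l-claws}
Every $2$-connected $2K_{1,3}$-subgraph-free graph $G$ is of type T1 or T2.
\end{lemma}

\begin{proof}
Suppose that some vertex $v$ has degree at least~$7$. A claw in $G-v$ would miss three neighbours of $v$, which form a second claw with~$v$. So the connected graph $G-v$ has maximum degree at most~$2$, and is a path or a cycle.

Now suppose that all degrees are at most~$6$. If $G$ has no claw, it has at most $n$ edges. Otherwise, delete the four vertices of a claw. This removes at most $24$ edges and leaves a graph without a claw, which has at most $n-4$ edges.
\end{proof}

\noindent
The last lemma deals with the additional $P_3$, for claws and paths at the same time.

\begin{lemma}\label{l-p3}
Let $A,B\in\{K_{1,3},P_4\}$. An $(A+B+P_3)$-subgraph-free graph $G$ with $A+B\subseteq G$ has a narrow set of size at most~$56$.
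\end{lemma}

\begin{proof}
Fix a copy of $A+B$, and let $Y$ be its set of eight vertices. As $G-Y$ has no $P_3$, the set $Y$ is a $2$-deletion set. Call a vertex of $Y$ \emph{heavy} if it is adjacent to at least four dominoes of $G-Y$.

Suppose that the copy of $A$ has two heavy vertices $u$ and~$v$. Choose a domino adjacent to $v$ and three other dominoes adjacent to~$u$. Then $v$ and its domino contain a $P_3$, while $u$ and its dominoes contain both a claw and a~$P_4$. With the copy of $B$, this gives $A+B+P_3$, a contradiction. The same holds with $A$ and $B$ exchanged, so $Y$ has at most two heavy vertices.

Add to $Y$ every domino that is adjacent to a non-heavy vertex of~$Y$. The resulting set has size at most $8+8\cdot 3\cdot 2=56$. It is narrow, as the remaining dominoes have only heavy neighbours.
\end{proof}

\noindent
\emph{Proof of Theorem~\ref{t-structure}.}
Suppose that $G$ contains a copy of~$H$. A maximal matching in the rest of $G$ has fewer than $s$ edges. Its vertices and those of the copy form a vertex cover of size at most $11+2s$, so $G$ is of type T3.

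So let $G$ be $H$-subgraph-free. By Lemma~\ref{l-p9} we may assume that $P_9\subseteq G$, and hence that $H\neq P_9$. If $H=S_{1,1,4}$, apply Lemma~\ref{l-s114}. If $H=2P_4+P_3$, apply Lemma~\ref{l-p3}, noting that $2P_4\subseteq P_9$. If $H=2K_{1,3}+P_3$, apply Lemma~\ref{l-p3} when $2K_{1,3}\subseteq G$, and Lemma~\ref{l-claws} otherwise. \qed

\medskip\noindent
\emph{Proof of the polynomial part of Theorem~\ref{t-main}.}
It suffices to consider the four listed graphs themselves, for fixed~$s$. By Lemma~\ref{l-2con} we may assume that the input graph is $2$-connected. By Theorem~\ref{t-structure} it is of type T1, T2 or T3, and we can find out which by brute force. Apply Lemma~\ref{l-sparse}, \ref{l-wheel} or~\ref{l-narrow}, respectively. \qed

\section{Conclusions}\label{s-con}

We derived the polynomial cases of Theorem~\ref{t-main} from one structure theorem and three elementary algorithms. The condition on dominoes in Lemma~\ref{l-narrow} cannot be dropped unless $\mathsf{P}=\NP$, because \SF{} is \NP-complete for graphs with a $2$-deletion set of size~$3$~\cite{EV}.

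The same proof also covers $K_{1,3}+P_4+P_3+sP_2$, which is not listed in Theorem~\ref{t-main}. In view of Lemma~\ref{l-p3}, only the $2$-connected $(K_{1,3}+P_4)$-subgraph-free graphs $G$ need attention. If a vertex $v$ has degree at least~$7$, then $G-v$ has no $P_4$, so $G$ has no $P_9$ and Lemma~\ref{l-p9} applies. Otherwise the count in Lemma~\ref{l-claws} shows that $G$ is of type T1, since a graph without a $P_4$ is a disjoint union of stars and triangles and so has no more edges than vertices.

We made no attempt to optimize running times. The exponent in Lemma~\ref{l-narrow} grows with~$d$, so the exponent of our algorithm grows with~$s$. In particular, we do not reprove the separate result that \SF{} is fixed-parameter tractable by vertex cover number~\cite{Source,FL,Gima}, which Theorem~\ref{t-main} does not require. Our argument leaves the following question.

\begin{open}
Is \SF{} fixed-parameter tractable by the size of a smallest narrow set?
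\end{open}

\end{document}
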